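# On the Critical Coupling for Spontaneous Synchronization of Kuramoto Oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider $n$ Kuramoto oscillators with natural frequencies in an interval of length $D$. Dörfler and Bullo showed that synchrony persists for all such frequencies exactly when the coupling strength $K$ exceeds $D$. This paper determines the coupling needed for synchrony to *emerge* from independent, uniformly distributed phases. The published sufficient conditions for this problem grow linearly with $n$. We make three contributions. First, if $K>2D$, then for arbitrary constant or time-varying frequencies, with probability tending to one, the order parameter exceeds $0.9$ after a time of order $\log n$ and all oscillators become phase cohesive. Constant frequencies lead to exponential phase locking. Second, the constant $2$ is optimal: for every $K<2D$, suitable switching frequencies keep the network incoherent for a time exponential in $n$. Third, for constant frequencies, the coupling that makes incoherence linearly unstable for every frequency distribution is exactly $\pi D/2$. Below this value, finite networks can stay incoherent for polynomially long times.

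## 1. Introduction

The Kuramoto model [1] describes $n\ge 2$ phases $\theta_j\in\mathbb T^1$ evolving by

$$\dot\theta_j=\omega_j(t)-\frac Kn\sum_{k=1}^n\sin(\theta_j-\theta_k),\qquad j\in\{1,\dots,n\}. \tag{1.1}$$

Here $K>0$ is the coupling strength. We call the natural frequencies *admissible* if they are measurable functions of time with values in $[\omega_{\min},\omega_{\max}]$, chosen without knowledge of the initial phases. Put $D=\omega_{\max}-\omega_{\min}>0$. Coherence is measured by the order parameter $Z=\frac1n\sum_j e^{i\theta_j}$ and its magnitude $r=|Z|$.

### The Critical Coupling Strength

Dörfler and Bullo [2] found the exact coupling that works for all frequencies in a given interval. If $K>D$, every solution starting in an arc shorter than $\pi-\arcsin(D/K)$ approaches an arc of length $\arcsin(D/K)$. This holds for switching frequencies too, and the bound $K>D$ cannot be lowered.

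Their result assumes that the oscillators already lie in a half-circle. The phenomenon that motivates the model is the emergence of order from disorder [3]. The corresponding question is: which coupling synchronizes random initial phases, whatever the frequencies are? Published results require $K$ of order $nD$. Ha and Ryoo [4] conjectured that a universal multiple of $D$ suffices for almost all initial phases, and possibly $D$ itself.

### 1.1. Contributions

First, we prove that $K>2D$ synchronizes random initial phases with high probability, uniformly over all admissible frequencies. No limiting frequency distribution, symmetry or regularity is assumed.

Second, we prove that the factor $2$ cannot be lowered. At $K=2D$, the worst-case time to reach coherence changes from exponential to logarithmic in $n$. Creating synchrony therefore takes exactly twice the coupling needed to maintain it. Both statements are in Theorem 4.1.

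Third, we study constant frequencies in Theorem 5.1. The worst-case threshold for linear instability of incoherence is $\pi D/2$. In particular, the condition $K>D$ does not guarantee synchronization in logarithmic time even for constant frequencies.

Our results have two limits. They hold with probability tending to one, so they do not decide the almost-everywhere conjecture of [4]. For constant frequencies, they place the optimal constant for fast synchronization in $[\pi/2,2]$ without determining it.

Section 2 introduces the variables used in the analysis, and Section 3 reviews earlier bounds. Section 4 contains the main theorem, Section 5 treats constant frequencies, and Section 6 concludes.

*Notation.* For $x\in\mathbb C^n$, write $\langle x\rangle=\frac1n\sum_jx_j$ and $\|x\|^2=\langle|x|^2\rangle$. Operations inside $\langle\cdot\rangle$ are componentwise. Solutions are locally Lipschitz, and differential inequalities hold for almost every $t$. Throughout, $\theta(0)$ is uniformly distributed on $\mathbb T^n$.

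## 2. Centers, Entropy, and the Order Parameter

In all proofs we use a frame rotating at the midpoint of the frequency interval and measure time in units of $1/K$. Thus

$$K=1,\qquad |\omega_j(t)|\le a:=\frac{D}{2K},$$

and the condition $K>2D$ becomes $a<1/4$. The phasors $z_j=e^{i\theta_j}$ satisfy $Z=\langle z\rangle$ and

$$\dot z_j=i\omega_jz_j+\tfrac12\,(Z-\bar Zz_j^2). \tag{2.1}$$

For a prescribed signal in place of $Z$, the flow of (2.1) consists of Möbius automorphisms of the unit disc [5, 6]. Define the *center* $w_j(t)$ of oscillator $j$ by

$$\dot w_j=i\omega_jw_j+\tfrac12\,(Z-\bar Zw_j^2),\qquad w_j(0)=0 .$$

If the signal were deterministic, $w_j$ would be the expected value of $z_j$. The centers are thus a finite-$n$ version of the Ott–Antonsen variables [7].

Let $h(w)=-\log(1-|w|^2)$, the relative entropy of the Poisson kernel centered at $w$. We use the quantities

$$W=\langle w\rangle,\qquad p=|W|^2,\qquad U=1-e^{-\langle h(w)\rangle},\qquad \Phi=p-\frac U2-\frac{U^2}4,$$

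$$\rho=|Z-W|,\qquad L(t)=\int_0^t r(\tau)\,d\tau .$$

The inequality $\Phi\ge0$ says that enough of the accumulated entropy is visible in the mean field. The next lemma shows that this property persists when $a<1/4$, up to the defect $\rho$.

**Lemma 2.1 (Order parameter and entropy).** *Along every solution,*

$$|w_j|\le\tanh(L/2),\qquad p\le U\le\max_j|w_j|^2,\qquad |\dot U-(1-U)p|\le\rho\sqrt U. \tag{2.2}$$

*If $a\le1/4$, then whenever $U\le1/2$,*

$$\dot\Phi\ \ge\ \tfrac12(1-U)^2\,\Phi+\frac{1-4a}{16}\,U-3\rho\sqrt U. \tag{2.3}$$

*Proof.* Direct differentiation gives

$$\frac d{dt}h(w_j)=\operatorname{Re}(\bar Zw_j). \tag{2.4}$$

Hence $\frac d{dt}|w_j|\le\frac r2(1-|w_j|^2)$ and $\dot U=(1-U)\operatorname{Re}(\bar ZW)$. Jensen's inequality gives $p\le\|w\|^2\le U$. These facts imply (2.2).

At a given time, rotate so that $W\ge0$, and write $w_j=x_j+iy_j$. Put $\mu=\sqrt{p\langle y^2\rangle}$. Since $\langle y^2\rangle\le U-p$, we have $\mu\le U/2$. In $\dot p=2\operatorname{Re}(\bar W\dot W)$, replacing $Z$ by $W$ costs at most $2\rho\sqrt U$. Therefore

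$$\dot p\ \ge\ p\,(1-\langle x^2-y^2\rangle)-2\sqrt p\,\langle\omega y\rangle-2\rho\sqrt U\ \ge\ p(1-U)+2\mu^2-2a\mu-2\rho\sqrt U .$$

Set $\Pi=\frac U4(1+\frac U2)(1-U)^2$. We claim that $\mu/2-2\mu^2\le\Pi$. If $U\le1/4$, the left side is at most $\frac U4(1-2U)\le\Pi$. If $1/4\le U\le1/2$, it is at most $1/32\le\frac U4(1-U)^2\le\Pi$.

Since $4a\le1$, it follows that $2a\mu-2\mu^2\le4a(\mu/2-2\mu^2)\le4a\Pi$. Subtracting $\frac{1+U}2\dot U$ from $\dot p$ yields

$$\dot\Phi\ge\tfrac12(1-U)^2p-4a\Pi-3\rho\sqrt U=\tfrac12(1-U)^2\Phi+(1-4a)\Pi-3\rho\sqrt U .$$

Finally, $\Pi\ge U/16$. ∎

**Example 2.2 (Two groups).** Let $\omega_j=a\chi_j$ with signs $\chi_j=\pm1$ in equal numbers. To first order near incoherence, $b=\langle z\rangle$ and $d=\langle\chi z\rangle$ obey

$$\dot b=\tfrac12b+iad,\qquad \dot d=iab. \tag{2.5}$$

The eigenvalues are $\frac14\pm\sqrt{\frac1{16}-a^2}$. For $a>1/4$, put $\nu=\sqrt{a^2-1/16}$. The solution starting from $(1,0)$ has

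$$b(t)=e^{t/4}\Big(\cos\nu t+\frac{\sin\nu t}{4\nu}\Big),$$

which has a first zero $T_1>0$. At that moment the two groups cancel, and reshuffling the frequencies can erase the order that has built up. For $a<1/4$ no such zero exists. Theorem 4.1 shows that this elementary distinction decides the nonlinear problem. □

## 3. A Review of Bounds for the Critical Coupling Strength

### 3.1. The Finite Dimensional Model

For given constant frequencies, the threshold for existence of a locked state is known implicitly [8]. Its worst case is $D$, by [2].

Ha, Kim and Ryoo [9] proved locking from generic initial phases at a sufficiently large, unspecified coupling. Ha and Ryoo [4] made this explicit: the condition $K>1.6\,D/r(0)^2$ gives locking, and $K>1.6\,nD$ gives locking for almost all initial phases. For random phases, $r(0)^2$ is of order $1/n$, so both conditions require $K$ of order $nD$. These are the closest earlier results known to us.

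The extension to inertial oscillators [10] also requires coupling of order $D/r(0)^2$. A size-independent almost-global theorem is known for the Winfree model [11], which lacks the rotational symmetry of (1.1).

### 3.2. The Infinite Dimensional Model

For a frequency distribution $g$, the unstable eigenvalues of the incoherent state are the solutions of

$$\frac K2\int\frac{g(d\omega)}{s-i\omega}=1,\qquad\operatorname{Re}s>0, \tag{3.1}$$

see [12]. Nonlinear stability and bifurcation near incoherence were established in [13, 14]. Convergence to locking for large data is proved in [15] at couplings that depend on the initial order parameter.

We borrow three ideas from this literature. The first is the Möbius structure [5, 6, 7]. The second is entropy production [16], of which (2.4) is the form for Poisson kernels. The third is the persistence of a majority cluster [4, 9].

## 4. Necessary and Sufficient Conditions on the Critical Coupling

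**Theorem 4.1 (Explicit and sharp condition for spontaneous synchronization).** *Consider the model (1.1) with independent, uniformly distributed initial phases.*

*(i) Let $K>2(\omega_{\max}-\omega_{\min})$. There are $c>0$ and $n_0$, depending only on $K/D$, such that for all $n\ge n_0$ and all admissible frequencies the following hold with probability at least $1-n^{-c}$:*

1. ***order parameter:*** *$r(t)\ge0.9$ for all $t\ge 7K^{-1}\log n$;*
2. ***phase cohesiveness:*** *all oscillators eventually lie in an arc of length $\pi/5$, and the length of the shortest arc containing them has upper limit at most $\arcsin(D/K)$;*
3. ***frequency synchronization:*** *if the natural frequencies are constant, all phase differences converge exponentially and all $\dot\theta_j$ converge exponentially to the average natural frequency.*

*(ii) Let $K<2(\omega_{\max}-\omega_{\min})$ and $r_0>0$. There is $c>0$ such that for all large $n$ there are piecewise constant admissible frequencies for which, with probability at least $1-e^{-cn}$,*

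$$r(t)\le r_0\qquad\text{for all }0\le t\le K^{-1}e^{cn}.$$

*The time between switches is bounded below independently of $n$.*

Statements 2 and 3 are the conclusions of [2], now reached from complete disorder. By conditioning, (i) also covers random frequencies independent of the initial phases. The order $\log n$ is optimal, by (4.5) below. We make no claim at $K=2D$.

The proof of (i) has four steps. Initial fluctuations drive the centers into the region $\Phi\ge0$. Lemma 2.1 then carries them to $U=1/2$. From there they collect near an arc of the unit circle. Finally, the resulting majority absorbs the remaining oscillators. We first prepare the last two steps.

### 4.1. Trapping of the Centers

For $v=x+iy$ in the open unit disc, define

$$\kappa(v)=\frac{x-3/5}{1-|v|^2}.$$

On $(-1,1)$, the function $\kappa$ is an increasing bijection onto $\mathbb R$. Let $\xi(v)\in(-1,1)$ be the point with $\kappa(\xi(v))=\kappa(v)$, and put $m(v)=\min\{3/5,\xi(v)\}$. Thus $m$ is a nondecreasing function of $\kappa$.

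**Lemma 4.2.** *With $B(v)=h(v)-3x+\frac{17}8-\log2$, we have*

$$x\ \ge\ m(v)\ \ge\ \tfrac35-\tfrac58B(v).$$

*Proof.* The function $u\mapsto-\log(1-u)$ lies above its tangents. The tangent at $u=1/2$ gives $B\ge2(x-3/4)^2\ge0$. This settles the case $x\ge3/5$, where $m=3/5$.

Let $x<3/5$. Then $\kappa(v)\le\kappa(x)$, so $m=\xi\le x$. Put $\Lambda=3/5-\xi$ and $\delta=3/5-x\in(0,\Lambda]$. The definition of $\xi$ reads $\delta e^{h(v)}=\Lambda e^{h(\xi)}$. Hence

$$B=h(\xi)+\log\Lambda+(3\delta-\log\delta)+\beta,\qquad\beta=\tfrac{13}{40}-\log2>-0.369 .$$

We must show that $B\ge\frac85\Lambda$. The function $3\delta-\log\delta$ decreases until its minimum at $\delta=1/3$.

If $\Lambda\le1/3$, the worst case is $\delta=\Lambda$. The tangent at $u=1/4$ gives

$$B-\tfrac85\Lambda\ \ge\ \log\tfrac43+\tfrac43\big(\xi^2-\tfrac14\big)-\tfrac75\xi+\tfrac{21}{25}+\beta\ \ge\ -0.046-0.368+0.84-0.369>0 .$$

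If $\Lambda>1/3$, then $h(\xi)\ge\xi^2$ gives

$$B-\tfrac85\Lambda\ \ge\ \big(\tfrac35-\Lambda\big)^2+\log(3\Lambda)-\tfrac85\Lambda+1+\beta .$$

The right side is positive at $\Lambda=1/3$. Its derivative is $2\Lambda+1/\Lambda-2.8\ge2\sqrt2-2.8>0$. ∎

**Lemma 4.3 (Trapping).** *There is an absolute constant $T_*$ with the following property. Let $a\le1/4$. Suppose that $U=1/2$, $\Phi\ge0$ and $L\le16$ at time $t_2$, and that $\rho\le0.005$ on $[t_2,t_2+T_*]$. Then at time $t_2+T_*$ there is an angle $\phi$ such that, for all $j$,*

$$\operatorname{Re}(w_je^{-i\phi})\ge3/5,\qquad 1-|w_j|^2\le4\cdot10^{-5}.$$

*Proof.* Define $\phi(t)$ by $\phi(t_2)=\arg W(t_2)$ and $\dot\phi=\frac35\operatorname{Im}(Ze^{-i\phi})$. Write $v_j=w_je^{-i\phi}=x_j+iy_j$ and $Ze^{-i\phi}=X+iY$. Then

$$\dot x_j=-\big(\omega_j-\tfrac35Y\big)y_j+\tfrac X2(1-x_j^2+y_j^2)-Yx_jy_j .$$

Combine this with (2.4). The terms containing $Y$ cancel, and

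$$(1-|v_j|^2)\,\frac d{dt}\kappa(v_j)=-\omega_jy_j+\frac X2\,Q_j,\qquad Q_j=\big(x_j-\tfrac35\big)^2+y_j^2+\tfrac{16}{25}.$$

Since $Q_j\ge\frac85|y_j|$ and $|\omega_j|\le1/4$, we obtain

$$(1-|v_j|^2)\,\frac d{dt}\kappa(v_j)\ge\frac{Q_j}2\Big(X-\frac5{16}\Big). \tag{4.1}$$

At time $t_2$ we have $\langle h(v)\rangle=\log2$ and $\langle x\rangle=\sqrt p\ge\sqrt5/4$. By Lemma 4.2,

$$\langle m(v)\rangle\ge\frac35-\frac58\Big(\frac{17}8-\frac{3\sqrt5}4\Big)>0.32 .$$

As long as $X\ge5/16$, every $m(v_j)$ is nondecreasing by (4.1). On that interval,

$$X\ge\langle x\rangle-\rho\ge\langle m(v)\rangle-\rho>0.315>5/16 .$$

By continuity, $X>0.315$ throughout $[t_2,t_2+T_*]$. Hence $\frac d{dt}\kappa(v_j)\ge8\cdot10^{-4}$.

Initially $\kappa(v_j)\ge-2\cosh^28$, by (2.2). With $T_*=1250\,(10^4+2\cosh^28)$, all $\kappa(v_j)$ are at least $10^4$ at the final time. Both conclusions follow. ∎

### 4.2. Absorption by a Majority

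Call a set $\mathcal A$ of oscillators *captured* at a given time if $|\mathcal A|\ge0.99\,n$ and its phases lie in an arc of length $4\pi/5$.

**Lemma 4.4 (Absorption).** *Let $a\le1/4$. If $\mathcal A$ is captured at time $t_3$, then for all $t\ge t_3+32$ it lies in an arc of length $\pi/5$, and $r(t)\ge0.9$. Moreover, outside a null set of initial phases, if some set is ever captured, then the set of all oscillators is eventually captured.*

*Proof.* Let $V$ be the length of the shortest arc containing $\mathcal A$, with endpoints $\theta_-$ and $\theta_+$. We use the diameter estimate of [2, 4]. The quantity $\sin(\theta_+-\theta_k)+\sin(\theta_k-\theta_-)$ is at least $\sin V$ for $k\in\mathcal A$, and at least $-2$ otherwise. Thus

$$\dot V\le\tfrac12-0.99\sin V+0.02<-0.06\qquad\text{for }V\in[\pi/5,4\pi/5].$$

This proves the claim about the arc. It also gives $r\ge0.99\cos(\pi/10)-0.01>0.9$.

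Now take a set $\mathcal A$ of maximal size among those ever captured, and suppose its complement $\mathcal S$ is nonempty. From some integer time $t_4$ on, $\mathcal A$ lies in an arc of length $\pi/5$. By maximality, each member of $\mathcal S$ is then at distance more than $3\pi/5$ from each member of $\mathcal A$. A lift of the solution therefore stays in the closed convex set

$$\mathcal R=\{\theta\in\mathbb R^n:\ |\theta_k-\theta_l|\le\pi/5,\ \ |\theta_j-\theta_k-\pi|\le2\pi/5\ \ \text{for }k,l\in\mathcal A,\ j\in\mathcal S\}.$$

Let $u$ be the difference of two solutions that stay in $\mathcal R$ for $t\ge t_4$. By convexity,

$$\dot u_k=\frac1n\sum_lc_{kl}(t)(u_l-u_k),$$

where $|c_{kl}|\le1$, with $c_{kl}\ge0$ on $\mathcal A\times\mathcal A$ and $c_{jk}\le-0.3$ on $\mathcal S\times\mathcal A$.

Let $I$ be the smallest interval containing $\{u_k:k\in\mathcal A\}$. Put $\alpha=|I|$ and $\beta=\max_{j\in\mathcal S}\operatorname{dist}(u_j,I)$. Each endpoint of $I$ moves outward at speed at most $0.01(\alpha+\beta)$. If $\beta>0$, a maximizing $u_j$ moves outward at speed at least $0.297\beta-0.01(\alpha+2\beta)$. Hence, while $\beta>0$,

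$$\dot\beta-\dot\alpha\ge0.247\beta-0.04\alpha\ge0.2(\beta-\alpha).$$

Since $\beta$ is bounded, $\beta>\alpha$ is impossible at time $t_4$. So two such solutions cannot differ at time $t_4$ in only one coordinate $j\in\mathcal S$.

By Fubini's theorem, the closed set of states at time $t_4$ whose solutions remain in $\mathcal R$ is null. The flow preserves null sets, and there are countably many pairs $(\mathcal A,t_4)$. ∎

### 4.3. Comparison of Oscillators and Centers

Let $E_j(t,\tau)=\exp(i\int_\tau^t\omega_j)$, and let $f_j(t)=E_j(t,0)z_j(0)$ be the uncoupled motion. By (2.1),

$$z_j(t)=f_j(t)+\frac12\int_0^tE_j(t,\tau)\,(Z-\bar Zz_j^2)(\tau)\,d\tau,\qquad |z_j-f_j|\le L. \tag{4.2}$$

**Lemma 4.5 (Concentration).** *Fix $a,\epsilon,L_0>0$ and put $\eta=n^{-1/2+\epsilon}$. The following hold outside an event whose probability decays faster than every power of $n$, uniformly in the admissible frequencies.*

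*(a) For $t\le n$, we have $|\langle f(t)\rangle|\le\eta$ and*

$$Z(t)=\langle f(t)\rangle+\frac12\int_0^t\langle E(t,\tau)\rangle Z(\tau)\,d\tau+R(t),\qquad|R|\le\eta L+L^2, \tag{4.3}$$

$$\rho\le\eta(1+L)+L^2. \tag{4.4}$$

*(b) For $t\le6\log n$ with $L(t)\le L_0$, we have $\rho\le n^{-1/4}$ and*

$$\|z-w\|^2\le\langle1-|w|^2\rangle+n^{-1/4}.$$

*Proof.* (a) The quantities $\langle f(t)\rangle$ and $\langle E(t,\tau)f(\tau)^2\rangle$ are averages of independent centered variables of modulus one. They are Lipschitz in $t$ and $\tau$. Hoeffding's inequality on a grid of mesh $1/n$ bounds both by $\eta$ for all $\tau\le t\le n$.

Averaging (4.2) gives (4.3) with $R=-\frac12\int_0^t\bar Z\langle Ez^2\rangle\,d\tau$. Since $|z_j^2-f_j^2|\le2L$, we get $|R|\le\frac12(\eta L+L^2)$. The same formula for the centers gives

$$Z-W=\langle f\rangle+R+\frac12\int_0^t\bar Z\langle Ew^2\rangle\,d\tau .$$

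The last term is at most $L^2/8$, because $|w_j|^2\le L/2$. This proves (4.4).

(b) For a deterministic signal $u$ with $|u|\le1$, let $z_j^u$ and $w_j^u$ solve (2.1) with $u$ in place of $Z$, starting from $z_j(0)$ and $0$. The flow is a disc automorphism, so the mean value property gives

$$\mathbb E\,z_j^u=w_j^u,\qquad\mathbb E\,|z_j^u-w_j^u|^2=1-|w_j^u|^2 .$$

The variables $z_j^u$ are independent. For fixed $u$ and $t$, each of the two corresponding averages is within $\frac12n^{-1/4}$ of its mean, except with probability $O(e^{-c\sqrt n})$.

The signal $Z$ is $(a+1)$-Lipschitz. On $[0,6\log n]$ it is therefore uniformly within $n^{-1/3}$ of a member of a fixed family of $\exp(O(n^{1/3}\log^2n))$ step functions. Take a union bound over this family and over a time grid of mesh $n^{-1/3}$.

For the approximating signal $u$,

$$\frac d{dt}|z_j-z_j^u|\le r\,|z_j-z_j^u|+n^{-1/3},$$

and likewise for the centers. While $L\le L_0$, these differences are at most $6e^{L_0}n^{-1/3}\log n=o(n^{-1/4})$. The error from the time grid is $O(n^{-1/3})$. This proves (b). ∎

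### 4.4. Proof of Theorem 4.1

**Sufficiency (i).** Let $a<1/4$. Choose $\sigma\in(0,1/2)$ with $\sqrt{1/4-\sigma^2}>2a$, and set

$$\epsilon=\frac\sigma{60},\qquad\lambda=\frac{1-4a}{48},\qquad M=\frac{40}\lambda,\qquad L_0=16+T_*,\qquad t_1=\frac{\log n}{10}.$$

We work on the event of Lemma 4.5, with $n$ large in terms of $a$.

*Step 1: entering the region $\Phi\ge0$.* By (4.2), $r\le\eta+L$. Gronwall's lemma gives

$$r(t)\le\eta+L(t)\le\eta e^t. \tag{4.5}$$

On $[0,t_1]$ this gives $L\le n^{-2/5+\epsilon}$. Hence $L^2\le\eta$, and $\rho\le3\eta$ by (4.4).

Let $y$ solve the linear system

$$\dot y_j=i\omega_jy_j+\tfrac12\langle y\rangle,\qquad y(0)=z(0).$$

Its mean solves (4.3) with $R=0$. Therefore

$$|Z(t_1)-\langle y(t_1)\rangle|\le e^{t_1/2}\sup_{[0,t_1]}|R|\le\eta. \tag{4.6}$$

By duality, $\langle y(t_1)\rangle=\langle q(t_1)z(0)\rangle$, where the deterministic vector $q$ solves

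$$\dot q_j=i\omega_j(t_1-t)\,q_j+\tfrac12\langle q\rangle,\qquad q_j(0)=1 .$$

Put $\varphi=|\langle q\rangle|^2/\|q\|^2$. Differentiation and the Cauchy–Schwarz inequality give

$$\frac d{dt}\|q\|^2=\varphi\|q\|^2,\qquad\dot\varphi\ge\varphi(1-\varphi)-2a\sqrt{\varphi(1-\varphi)} .$$

The last expression is positive near $\varphi=1/2+\sigma$. Since $\varphi(0)=1$, we have $\varphi\ge1/2+\sigma$ on $[0,t_1]$. Consequently,

$$\|q(t_1)\|\ge e^{t_1/4}n^{3\epsilon},\qquad|q_j(t_1)|\le1+\frac12\int_0^{t_1}\|q\|\,dt\le3\|q(t_1)\| .$$

Apply the Berry–Esseen inequality to $\operatorname{Re}\sum_jq_j(t_1)z_j(0)$, whose variance is $n\|q(t_1)\|^2/2$. Outside an event of probability $O(n^{-\epsilon})$,

$$|\langle y(t_1)\rangle|\ge n^{-1/2-\epsilon}\|q(t_1)\|\ge n^\epsilon\,\eta\,e^{t_1/4}. \tag{4.7}$$

We claim that there is then a time $t_0\le t_1$ with

$$\Phi(t_0)\ge0,\qquad\sqrt{U(t_0)}\ge M\eta. \tag{4.8}$$

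Otherwise $\Phi<0$ whenever $\sqrt U\ge M\eta$. At such times $(1-U)p\le U/2$, so (2.2) gives

$$\frac d{dt}\sqrt U\le\tfrac14\sqrt U+\tfrac32\eta .$$

Hence $\sqrt{U(t_1)}\le(M+6)\eta e^{t_1/4}$. Together with $r\le\sqrt U+\rho$ and (4.6), this yields $|\langle y(t_1)\rangle|\le(M+10)\eta e^{t_1/4}$. For large $n$ this contradicts (4.7).

*Step 2: growth to $U=1/2$.* At time $t_0$ we have $U\le L^2/4<1/2$ and $\rho\le3\eta<\lambda\sqrt U$. Let $t_2$ be the first later time at which $U=1/2$ or $\rho=\lambda\sqrt U$.

On $[t_0,t_2]$, inequality (2.3) gives $\dot\Phi\ge\frac12(1-U)^2\Phi$. So $\Phi\ge0$ there, and (2.2) gives

$$\dot U\ge U/4-\lambda U\ge U/5 .$$

Thus $\sqrt U$ grows at rate at least $1/10$, and $t_2\le t_0+5\log n$. Since $r\le2\sqrt U$, we also obtain

$$L(t)\le L(t_0)+20\sqrt{U(t)}\le16\qquad(t_0\le t\le t_2).$$

We now exclude the alternative $\rho=\lambda\sqrt U$. If $\sqrt U\le\lambda/2000$, then (4.4) and (4.8) give

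$$\rho\le19\eta+800U\le\Big(\frac{19}{40}+\frac25\Big)\lambda\sqrt U<\lambda\sqrt U .$$

If $\sqrt U>\lambda/2000$, Lemma 4.5(b) gives $\rho\le n^{-1/4}<\lambda\sqrt U$. Therefore $U(t_2)=1/2$, $\Phi(t_2)\ge0$ and $L(t_2)\le16$.

*Step 3: formation of a majority.* Put $t_3=t_2+T_*$. For large $n$ we have $t_3\le6\log n$, and $L(t_3)\le L_0$. Lemma 4.5(b) thus supplies the remaining hypothesis of Lemma 4.3. The two lemmas give

$$\|z(t_3)-w(t_3)\|^2\le4\cdot10^{-5}+n^{-1/4}\le10^{-4}.$$

By Markov's inequality, at least $0.99\,n$ oscillators satisfy $|z_j-w_j|\le0.1$. For these, $\cos(\theta_j-\phi)\ge1/2$. They form a captured set, and Lemma 4.4 proves statement 1.

*Step 4: the remaining oscillators.* By Lemma 4.4, after discarding a null set, all oscillators eventually lie in an arc of length $\pi/5$. The length $V$ of the shortest such arc then obeys $\dot V\le2a-\sin V$. Since $2a=D/K$, statement 2 follows.

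For constant frequencies, [2, Theorem 4.1] states that $K>D$ gives exponential frequency synchronization at the average frequency from every arc shorter than $\pi-\arcsin(D/K)$. Integrating the frequency differences gives statement 3.

The total exceptional probability is $O(n^{-\epsilon})$, so we may take $c=\epsilon/2$.

**Necessity (ii).** Let $a>1/4$. Let $T_1$ be the zero from Example 2.2, and put $T_2=\pi/a$. We first construct random frequencies, drawn independently in successive periods of length $T_1+T_2$:

- during the first $T_1$ time units, $\omega_j=a\chi_j$ with independent fair signs $\chi_j$;
- during the next $T_2$ time units, the $\omega_j$ are independent and uniform on $[-a,a]$.

Below, $C$ depends only on $a$, and $\delta\in(0,1)$ is a small constant. We restart $f$ and $L$ in (4.2) at the beginning of each part of a period. Suppose that a period begins with

$$|\langle z\rangle|\le\delta,\qquad|\langle z^2\rangle|\le\delta. \tag{4.9}$$

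*First part.* By Hoeffding's inequality, the initial values of $|\langle\chi\rangle|$, $|\langle\chi z\rangle|$ and $|\langle\chi z^2\rangle|$ are at most $\delta^2$, except with conditional probability exponentially small in $n$. Since $f_j=z_j(0)(\cos at+i\chi_j\sin at)$, the averages $\langle f\rangle$, $\langle f^2\rangle$ and $\langle\chi f^2\rangle$ have modulus at most $2\delta$.

By (4.2) and Gronwall's lemma, $r$, $|\langle z^2\rangle|$ and $|\langle\chi z^2\rangle|$ stay below $C\delta$. The variables $b=\langle z\rangle$ and $d=\langle\chi z\rangle$ satisfy exactly

$$\dot b=\tfrac12b+iad-\tfrac12\bar b\langle z^2\rangle,\qquad\dot d=iab+\tfrac12\langle\chi\rangle b-\tfrac12\bar b\langle\chi z^2\rangle .$$

This is (2.5) with forcing of size $C\delta^2$ and with $|d(0)|\le\delta^2$. By the choice of $T_1$, the first part ends with $r\le C\delta^2$.

*Second part.* Condition on the state at the start of this part. Then

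$$\mathbb E\langle f(t)\rangle=\frac{\sin at}{at}\,\langle f(0)\rangle,\qquad\mathbb E\langle f(T_2)^2\rangle=0 .$$

Apply Hoeffding's inequality on a time grid of mesh $\delta^2$. Except with exponentially small probability,

$$\sup_{t\le T_2}|\langle f(t)\rangle|\le C\delta^2,\qquad|\langle f(T_2)^2\rangle|\le\delta^2 .$$

By (4.2) and Gronwall's lemma, $r$ and $L$ stay below $C\delta^2$. The period therefore ends with $|\langle z\rangle|\le C\delta^2$ and $|\langle z^2\rangle|\le C\delta^2$.

Choose $\delta$ with $C\delta\le\min\{1,r_0\}$. Then each period keeps $r\le r_0$ and restores (4.9), except with probability $e^{-c'n}$ for some $c'>0$. Condition (4.9) holds initially with the same kind of bound. A union bound covers the time interval $[0,e^{cn}]$ for sufficiently small $c$. By Fubini's theorem, some deterministic realization of the frequencies has the required probability bound. ∎

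## 5. Constant Natural Frequencies

Theorem 4.1(i) applies to constant frequencies, but the construction in (ii) uses switching. We now determine how well constant frequencies can protect incoherence at the linear level.

**Theorem 5.1 (Worst-case onset of synchronization).**

*(i) If $K>\frac\pi2D$, then (3.1) has a solution for every probability measure $g$ on $[\omega_{\min},\omega_{\max}]$.*

*(ii) If $K<\frac\pi2D$, there is a probability measure $g$ on this interval for which (3.1) has no solution. Moreover, there are constant admissible frequencies such that, with probability tending to one,*

$$r(t)\le n^{-2/5}\qquad\text{for all }t\le K^{-1}n^{1/5}.$$

For $D<K<\pi D/2$, a stable locked state exists by [2], yet random initial phases need not approach it for a polynomially long time.

The proof uses the following form of the Herglotz representation theorem. Let $F$ be analytic on $\operatorname{Re}s>0$, with positive real part and with $sF(s)\to1$ as $s\to+\infty$. Then $F(s)=\int(s-i\omega)^{-1}\,d\mu(\omega)$ for a probability measure $\mu$. This measure has no mass on open intervals across which $F$ continues analytically with imaginary values. Applying the theorem to a logarithm is a classical device [17].

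*Proof.* With $K=1$, the threshold is $a=1/\pi$. Equation (3.1) reads $G(s)=2$, where $G(s)=\int(s-i\omega)^{-1}g(d\omega)$.

(i) Suppose $G\ne2$ on the right half-plane. Then

$$F=\log\frac{2+G}{2-G}$$

is analytic there and has positive real part. We take the branch with $sF(s)\to1$, and let $\mu$ be its measure.

For $s=i\nu$ with $|\nu|>a$, the function $G$ is analytic and imaginary. So $F=2i\arctan(G/2i)$ is imaginary there, with modulus less than $\pi$. Hence $\mu$ is supported in $[-a,a]$. Averaging the bounds at $\pm i\nu$ gives

$$\pi>\int\frac{\nu}{\nu^2-\omega^2}\,d\mu(\omega)\ge\frac1\nu\qquad(\nu>a).$$

Thus $a\ge1/\pi$, which proves (i).

(ii) Let $a>1/\pi$, and choose $b>0$ with $a-b>1/\pi$. Let $\mu$ have the triangular density on $[-b,b]$. Its Fourier transform $\hat\mu(t)=\int e^{i\omega t}d\mu$ is integrable. Define

$$F(s)=\int\frac{d\mu(\omega)}{s-i\omega},\qquad G=2\tanh(F/2).$$

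Then $G$ is analytic with positive real part on the right half-plane, and $sG(s)\to1$. At $s=i\nu$ with $|\nu|\ge a$, the function $F$ is analytic and imaginary, with $|F|\le1/(a-b)<\pi$. So $G$ is the transform of a probability measure $g$ on $[-a,a]$. Moreover,

$$\frac1{1-G/2}=\frac{1+e^F}2 .$$

In particular, $G\neq2$.

The function $F$ is the Laplace transform of $\hat\mu$. Expanding the exponential shows that $(1+e^F)/2$ is the Laplace transform of a measure on $[0,\infty)$ with total variation at most $C_0=\frac12(1+e^{\|\hat\mu\|_{L^1}})$. Consequently, for convolution on $[0,t]$,

$$Z=J+\tfrac12\,\hat g*Z\quad\Longrightarrow\quad\sup_{[0,t]}|Z|\le C_0\sup_{[0,t]}|J|. \tag{5.1}$$

Let $\omega_j$ be the $(j-\frac12)/n$ quantile of $g$. Then $|\langle e^{i\omega t}\rangle-\hat g(t)|\le2at/n$. Apply Lemma 4.5(a) with $\eta=n^{-9/20}$. Equation (4.3) takes the form (5.1), with

$$|J|\le\eta+\eta L+L^2+atL/n .$$

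Suppose $r\le2C_0\eta$ up to a time $t\le n^{1/5}$. Then $L=O(n^{-1/4})$, so $|J|\le(1+o(1))\eta$. By (5.1), $r\le(1+o(1))C_0\eta$. By continuity, the bound $r\le2C_0\eta$ persists until time $n^{1/5}$. For large $n$ it implies $r\le n^{-2/5}$. ∎

## 6. Conclusions

For frequencies known only to lie in an interval of length $D$, the critical coupling for maintaining synchrony is $D$, and the critical coupling for creating it from random phases is $2D$. Above $2D$, coherence appears in logarithmic time for every admissible frequency signal. Below $2D$, it can be delayed for an exponentially long time.

For constant frequencies, the optimal constant lies between $\pi/2$ and $2$, and $\pi/2$ is exact for the linear instability of incoherence. It remains open whether $\pi/2$ also suffices for complete locking from random phases. The corresponding thresholds for incomplete graphs and for oscillators with inertia are also left open here.

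## References

[1] Y. Kuramoto, *Self-entrainment of a population of coupled non-linear oscillators*, Lecture Notes in Physics 39, Springer, 1975.

[2] F. Dörfler and F. Bullo, *On the critical coupling for Kuramoto oscillators*, SIAM J. Appl. Dyn. Syst. 10 (2011); arXiv:1011.3878.

[3] S. H. Strogatz, *From Kuramoto to Crawford: exploring the onset of synchronization in populations of coupled oscillators*, Physica D 143 (2000).

[4] S.-Y. Ha and S. W. Ryoo, *Asymptotic phase-locking dynamics and critical coupling strength for the Kuramoto model*, Comm. Math. Phys. 377 (2020); arXiv:2004.05252.

[5] S. Watanabe and S. H. Strogatz, *Constants of motion for superconducting Josephson arrays*, Physica D 74 (1994).

[6] S. A. Marvel, R. E. Mirollo and S. H. Strogatz, *Identical phase oscillators with global sinusoidal coupling evolve by Möbius group action*, Chaos 19 (2009).

[7] E. Ott and T. M. Antonsen, *Low dimensional behavior of large systems of globally coupled oscillators*, Chaos 18 (2008).

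[8] M. Verwoerd and O. Mason, *Global phase-locking in finite populations of phase-coupled oscillators*, SIAM J. Appl. Dyn. Syst. 7 (2008).

[9] S.-Y. Ha, H. K. Kim and S. W. Ryoo, *Emergence of phase-locked states for the Kuramoto model in a large coupling regime*, Commun. Math. Sci. 14 (2016).

[10] H. Cho, J.-G. Dong, S.-Y. Ha and S.-Y. Ryoo, *Quantitative relaxation dynamics from generic initial configurations in the inertial Kuramoto model*, arXiv:2503.00720.

[11] S.-Y. Ryoo, *Almost global convergence of the Winfree model*, arXiv:2601.01203.

[12] S. H. Strogatz and R. E. Mirollo, *Stability of incoherence in a population of coupled oscillators*, J. Stat. Phys. 63 (1991).

[13] H. Chiba, *A proof of the Kuramoto conjecture for a bifurcation structure of the infinite dimensional Kuramoto model*, arXiv:1008.0249.

[14] H. Dietert, *Stability and bifurcation for the Kuramoto model*, arXiv:1411.3752.

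[15] J. Morales and D. Poyato, *On the trend to global equilibrium for Kuramoto oscillators*, arXiv:1908.07657.

[16] D. Benedetto, E. Caglioti and U. Montemagno, *On the complete phase synchronization for the Kuramoto model in the mean-field limit*, arXiv:1407.6551.

[17] N. Aronszajn and W. F. Donoghue, *On exponential representations of analytic functions in the upper half-plane with positive imaginary part*, J. Analyse Math. 5 (1956).
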